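# Exact Dynamical Black Holes on Branes

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact time-dependent solutions describing black holes on two-branes in four dimensions. The vacuum solutions depend on an arbitrary function of two variables and need not have any symmetry. For these metrics, the bulk Einstein equations and the junction conditions reduce to a single parabolic flow on a disc. We prove that all initial data in an explicit potential well evolve for all time and converge exponentially to a static black hole on the brane, whose mass is fixed by a conserved charge. Adding null dust of nonnegative energy, we also find closed-form solutions in which the Randall-Sundrum vacuum collapses to any of the Emparan-Horowitz-Myers black holes.

## 1. Introduction

Exact black holes in the Randall-Sundrum scenario [1] were first obtained by Emparan, Horowitz and Myers (EHM) [2]. They cut the $AdS_4$ C-metric along a surface of pure tension, doubled the side without conical singularities, and found $2+1$ gravity far out along the resulting two-brane. The construction has since been extended to AdS branes and rotation [3], de Sitter branes [4], electric charge [5] and nonlinear electrodynamics [6]. Read holographically, these solutions are three-dimensional black holes that include the backreaction of a conformal field theory [7,8]. (See [9] for a review.)

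All of these solutions have a bulk of C-metric type, with two Killing vectors and finitely many parameters. The same is true of the time-dependent branes of Anber and Sorbo [10], which are other slices of the C-metric. Dynamics has been studied with test fields [11] and, in higher dimensions, numerically or at large $D$ [12]. To our knowledge, no exact solution has been found in which a black hole localized on a vacuum brane forms, or sheds gravitational waves and settles down.

To find such solutions, we use the fact that the C-metric belongs to the Robinson-Trautman class [13,14]. These spacetimes are built from a family of two-dimensional wavefronts, whose metric evolves in vacuum by the Calabi flow [15]. For spherical wavefronts, Chruściel proved that the flow exists for all time and leads to the Schwarzschild solution [16] (see also [17], and [18,19] for nonzero cosmological constant). We take the wavefronts to be discs and let their edges sweep out the brane. A generic spacetime admits no brane of pure tension, since the junction conditions are overdetermined. Here they reduce to exactly the boundary conditions that the flow requires.

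As a result, every smooth metric on a disc with geodesic boundary generates a vacuum braneworld. The one-parameter family of [2] becomes an infinite-dimensional one, for flat, AdS and de Sitter branes alike. The fixed points of the flow are precisely the static C-metric solutions, and they form two branches. We prove that one branch attracts all data in an explicit range, which is not limited to small perturbations. This branch contains every EHM black hole. The other branch is unstable under the flow.

As usual for Robinson-Trautman spacetimes, the vacuum solutions are exact in the sense that the metric is given explicitly in terms of a solution of one equation in two space dimensions. With null dust in the bulk we obtain fully explicit metrics, which describe the formation of a black hole on an initially empty brane.

The paper is arranged as follows. Section 2 solves the junction conditions in a Robinson-Trautman spacetime and examines the geometry on the brane. In section 3 we construct the solutions, classify the static ones, describe the collapse, and prove the relaxation result. Section 4 discusses the scope of these results.

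## 2. Branes in Robinson-Trautman spacetimes

Let $g(u)$ be a family of two-dimensional metrics with $\partial_u g=2\Theta g$ for some function $\Theta(u,x^a)$. We write $K$, $\nabla$ and $\Delta$ for the Gauss curvature, connection and Laplacian of $g$. The Robinson-Trautman metric is

$$ds^2=-F\,du^2-2\,du\,dr+r^2g_{ab}\,dx^adx^b,\qquad F=K+2r\Theta-\frac{2m(u)}{r}+\frac{r^2}{\ell^2}. \tag{2.1}$$

It solves Einstein's equations with cosmological constant $-3/\ell^2$ and a stress tensor whose only component is [14]

$$16\pi G_4\,r^2\,T_{uu}=\Delta K-12m\Theta-4\dot m . \tag{2.2}$$

We keep the region in which $x^a$ lies in a disc $D_u$, and call its timelike boundary $\Sigma$. Gluing two copies along $\Sigma$ produces a brane of tension $A/2\pi G_4$ if

$$\mathcal K_{\mu\nu}=A\,h_{\mu\nu}, \tag{2.3}$$

where $h$ is the induced metric and $\mathcal K$ is the extrinsic curvature for the outward normal [2]. We take $A>0$. The Randall-Sundrum value is $A=1/\ell$.

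On the curve $\partial D_u$, let $\nu$ be the outward unit normal, $s$ the arclength, $k$ the geodesic curvature, and $V$ the outward normal velocity. We now show that (2.3) holds if and only if

$$V=A,\qquad k=0,\qquad \partial_\nu K=-6mA . \tag{2.4}$$

Let $\psi(u,x^a)$ be the signed $g$-distance from $\partial D_u$, so that $\nu=\nabla\psi$ and $V=-\partial_u\psi$. The unit normal to $\Sigma$ is $r\,d\psi$, or as a vector

$$n=rV\partial_r+r^{-1}\nu .$$

On $\Sigma$ we have $dx^a=V\nu^a du+e^a ds$, with $e$ the unit tangent to the curve. Hence

$$h=-(F-r^2V^2)\,du^2-2\,du\,dr+r^2ds^2 . \tag{2.5}$$

The extrinsic curvature is half the Lie derivative of (2.1) along $n$, restricted to $\Sigma$. Using $\nabla\nabla\psi=k\,ds^2$, $g(\nu,\partial_u\nu)=-\Theta$ and $g(e,\partial_u\nu)=-V_s$, one finds

$$\mathcal K=-\left[\tfrac12 n(F)+r\dot V+rV\Theta-r^2V^3\right]du^2-2V\,du\,dr-2rV_s\,du\,ds+(r^2V+rk)\,ds^2 .$$

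Here a dot on a boundary quantity means $\partial_u+V\partial_\nu$. Inserting $F$ gives

$$\mathcal K-Vh=\left[VK-\partial_\nu\Theta-r\dot V-\frac{\partial_\nu K+6mV}{2r}\right]du^2-2rV_s\,du\,ds+rk\,ds^2 . \tag{2.6}$$

The $du\,dr$ component of (2.3) requires $V=A$. The remaining components then give the other two conditions in (2.4), together with

$$\partial_\nu\Theta=AK . \tag{2.7}$$

This last condition is not independent. The geodesic curvature of a curve moving in a conformally changing metric obeys

$$\dot k=\partial_\nu\Theta-k\Theta-V_{ss}-(k^2+K)V ,$$

so (2.7) follows from $V=A$ and $k=0$. This proves (2.4).

In vacuum, and wherever the Weyl tensor is of Petrov type II, there are no other branes of pure tension. Indeed, (2.3) and the Codazzi equation imply that the Weyl tensor on $\Sigma$ is invariant under reflection in $n$. Its unique repeated principal null direction $\partial_r$ must then be tangent to $\Sigma$, as we assumed.

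Now consider the geometry on the brane. Label the normal trajectories of the boundary curve by $\theta$, so that $ds=e^\beta d\theta$ with $\dot\beta=\Theta$. Then

$$h=-f\,du^2-2\,du\,dr+r^2e^{2\beta}d\theta^2,\qquad f=K+2r\Theta-\frac{2m}{r}+\frac{r^2}{\ell_3^2}, \tag{2.8}$$

where $1/\ell_3^2=1/\ell^2-A^2$ may have either sign or vanish. Let $\mathcal G$ be the Einstein tensor of $h$ minus $h/\ell_3^2$. In the frame $e_1=\partial_r$, $e_2=\partial_u-\frac12f\partial_r$, $e_3=r^{-1}\partial_s$, direct computation gives $\mathcal G_{11}=\mathcal G_{13}=0$ and

$$\mathcal G_{12}=-\frac{m}{r^3},\qquad \mathcal G_{33}=-\frac{2m}{r^3},\qquad \mathcal G_{23}=-\frac{K_s}{2r^2},$$

$$\mathcal G_{22}=\frac{\dot K+2K\Theta+2\Theta_{ss}}{2r}+\frac{K_{ss}-6m\Theta-2\dot m}{2r^2}. \tag{2.9}$$

All of these components vanish as $r\to\infty$, so the $2+1$ vacuum equations are recovered far from the source. The $r^{-3}$ terms are those of the static solutions. The new $1/r$ term has the falloff of outgoing radiation in $2+1$ dimensions, and is the imprint on the brane of the bulk waves.

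## 3. Dynamical black holes on a two-brane

### 3.1. Constructing the solutions

It is convenient to use coordinates in which the disc $D$ is fixed. This introduces a shift vector $W$:

$$ds^2=-F\,du^2-2\,du\,dr+r^2g_{ab}(dx^a+W^adu)(dx^b+W^bdu), \tag{3.1}$$

$$\partial_ug-\mathcal L_Wg=2\Theta g,\qquad V=g(W,\nu).$$

For the vacuum solutions we take $m$ to be a positive constant, so that (2.2) gives $\Theta=\Delta K/12m$. The choice $W=-\nabla K/6m$ makes the first and third conditions in (2.4) identical. Define

$$t=\frac{u}{6m},\qquad a=6mA,\qquad N_{ab}=\nabla_a\nabla_bK-\tfrac12g_{ab}\Delta K .$$

Then the Einstein equations and the junction conditions together become

$$\partial_tg=-2N\ \ \text{on } D,\qquad k=0,\quad \partial_\nu K=-a\ \ \text{on }\partial D . \tag{3.2}$$

Since $N$ is traceless, the area of $D$ is conserved. The scaling $(u,r,m,g)\to(cu,\,r/c,\,m/c^3,\,c^2g)$ leaves (2.1) unchanged, and we use it to set this area equal to $2\pi$. With this normalization, $a$ is a conserved charge of the solution.

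The doubled wavefronts are spheres with no conical points, so no strings are attached to the black hole. The bulk is also not a C-metric unless $N=0$. To see this, note that the type D condition is $3\Psi_2\Psi_4=2\Psi_3^2$, and that the $r^{-5}$ term in this equation is a nonzero multiple of $mN$ [14]. The bulk is therefore of type II wherever $N\ne0$, apart from isolated values of $r$.

We now show that (3.2) has a solution for every smooth initial metric with $k=0$. Identify $D$ conformally with the unit hemisphere, with metric $g_0$, outward normal derivative $\partial_0$, and stereographic coordinate $|z|\le1$. Write $g=e^{2\sigma}g_0$, so that $K=e^{-2\sigma}(1-\Delta_0\sigma)$.

To remain in this gauge we need a holomorphic vector field $X$ with $g(X,\nu)=a$. We take $X=zp(z)\partial_z+\text{c.c.}$, where $p$ is holomorphic, ${\rm Re}\,p=ae^{-\sigma}$ on $|z|=1$, and ${\rm Im}\,p(0)=0$. The problem becomes

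$$2\partial_t\sigma=\Delta K+{\rm div}\,X,\qquad \partial_0\sigma=0,\qquad \partial_0\Delta_0\sigma=a\,e^{3\sigma}. \tag{3.3}$$

A solution of (3.3) gives one of (3.2) after pulling back along the flow of $-(X+\nabla K)$, which is tangent to $\partial D$.

Let $\sigma_i$ be the initial value, and write the evolution equation as

$$\partial_t\sigma+\tfrac12e^{-4\sigma_i}\Delta_0^2\sigma=\tfrac12\left(e^{-4\sigma_i}-e^{-4\sigma}\right)\Delta_0^2\sigma+\mathcal R(\sigma). \tag{3.4}$$

The boundary operators $\partial_0$ and $\partial_0\Delta_0$ define two successive Neumann problems, so they satisfy the Lopatinskii-Shapiro condition. Linear parabolic theory [20] therefore inverts the left side in the space

$$Z=H^1(0,T;L^2)\cap L^2(0,T;H^4)\cap C([0,T];H^2).$$

It bounds the solution in terms of the source in $L^2(0,T;L^2)$, the initial value in $H^2$, and the boundary value of $\partial_0\Delta_0\sigma$ in $H^{1/8}(0,T;L^2)\cap L^2(0,T;H^{1/2})$. The only compatibility condition is $\partial_0\sigma_i=0$. The bound is uniform for $\sigma_i$ in a bounded subset of $H^2$, because such a set is precompact in $C^0$.

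The highest terms in $\mathcal R$ have the form $\nabla\sigma\,\nabla^3\sigma$, $(\nabla^2\sigma)^2$ and $|\nabla\sigma|^2\nabla^2\sigma$. The field $X$ has the same Sobolev regularity as $\sigma$. On bounded subsets of $H^2$, Sobolev embedding therefore gives $\|\mathcal R(\sigma)\|_{L^2}\le C(1+\|\sigma\|_{H^{7/2}})$, with the corresponding bound for differences. By interpolation,

$$\|\sigma\|_{L^2(0,T;H^{7/2})}\le CT^{1/8}\|\sigma\|_Z,\qquad \|\sigma(t)-\sigma(t')\|_{L^\infty}\le C|t-t'|^{1/4}\|\sigma\|_Z .$$

The first estimate controls $\mathcal R$. The second controls the first term on the right of (3.4), and also the time regularity of $ae^{3\sigma}$, since $1/4>1/8$. On a ball in $Z$ with the given initial value, these three terms and their Lipschitz constants are thus bounded by positive powers of $T$.

The contraction principle now gives a unique solution, for a time $T$ that depends only on $a$ and a bound for $\|\sigma_i\|_{H^2}$. The usual parabolic bootstrap shows that the solution is smooth for $t>0$. It also bounds all derivatives on $[T/2,T]$ in terms of the same two quantities.

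### 3.2. Static limits

The fixed points of (3.2) have $N=0$. We first show that they are rotationally symmetric. Commuting derivatives gives, for any metric,

$$\nabla^bN_{ab}=\tfrac12\nabla_aw,\qquad w=\Delta K+K^2 . \tag{3.5}$$

If $N=0$, then $w$ equals a constant $c_1$, and $d|\nabla K|^2=\Delta K\,dK$ integrates to

$$|\nabla K|^2=P(K)\equiv c_2+c_1K-\tfrac13K^3 .$$

The vector field $\nabla K$ is holomorphic and points inward on $\partial D$. It therefore has exactly one zero, which is simple and is the interior maximum $K_*$ of $K$. Away from this point the one-form $*dK/P$ is closed. Equating its periods around the zero and around the boundary gives

$$\frac{4\pi}{|P'(K_*)|}=\oint\frac{a\,ds}{P(K)} . \tag{3.6}$$

Along the boundary, $K_s^2=P-a^2$ and $K_{ss}=P'/2$. Suppose $K$ is not constant there. Then it oscillates at least once between two simple roots $K_-<K_+<K_*$ of $P=a^2$. These enclose the local maximum $K_0=\sqrt{c_1}$ of $P$, and $K_->-K_0$.

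Put $P=P_0(1-\xi^2)$, where $P_0=P(K_0)$ and $\xi$ increases with $K$. Since $P_0-P=\frac13(K-K_0)^2(K+2K_0)$, we have

$$2P_0\frac{d\xi}{dK}=\sqrt{3P_0}\,\frac{K+K_0}{\sqrt{K+2K_0}} .$$

This increases with $K$ for $K>-K_0$, and equals $|P'(K_*)|$ at $K_*$, where $\xi=1$. Writing $a^2=P_0(1-\xi_0^2)$, we obtain

$$\oint\frac{a\,ds}{P}\ \ge\ 2\int_{K_-}^{K_+}\frac{a\,dK}{P\sqrt{P-a^2}}\ >\ \frac{4}{|P'(K_*)|}\int_{-\xi_0}^{\xi_0}\frac{\sqrt{1-\xi_0^2}\;d\xi}{(1-\xi^2)\sqrt{\xi_0^2-\xi^2}}=\frac{4\pi}{|P'(K_*)|},$$

which contradicts (3.6).

So $K$ is constant on $\partial D$, and $g=dK^2/P+P\,d\chi^2$ with $d\chi=*dK/P$. After linear changes of coordinates,

$$g=\frac{dx^2}{G}+G\,d\varphi^2,\qquad G=\rho^2+(2-3\rho^2)x^2-2(1-\rho^2)x^3, \tag{3.7}$$

with $0\le x\le1$ and $\varphi\sim\varphi+2\pi$. The cubic is determined by $k=0$ at $x=0$, by smoothness at $x=1$, and by the boundary length $2\pi\rho$. Its curvature is $K=3\rho^2-2+6(1-\rho^2)x$. The last boundary condition in (3.2) becomes

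$$a=6\rho(1-\rho^2). \tag{3.8}$$

For $0<a<4/\sqrt3$ there are two fixed points, with $0<\rho_-<1/\sqrt3<\rho_+<1$. For $a>4/\sqrt3$ there are none.

To identify these solutions, set $y=x-\rho/Ar$. Then (3.1) becomes

$$ds^2=\frac{1}{(x-y)^2}\left[-\left(\frac{\rho^2}{A^2\ell^2}-G(y)\right)du^2-\frac{2\rho}{A}\,du\,dy+\frac{\rho^2}{A^2}\left(\frac{dx^2}{G(x)}+G(x)\,d\varphi^2\right)\right], \tag{3.9}$$

which is the AdS C-metric in retarded coordinates. For $A=1/\ell$ and $\rho^2>2/3$, it is the black hole of [2], with parameter $\mu$ and three-dimensional mass $M_3$ given by

$$\mu=\frac{\rho(1-\rho^2)}{(3\rho^2-2)^{3/2}},\qquad 4G_3M_3=1-\rho\sqrt{3\rho^2-2}. \tag{3.10}$$

The whole range $0<\mu<\infty$ is covered, and it lies on the $\rho_+$ branch. For $A<1/\ell$ we obtain the quantum BTZ black holes of [8], whose parameter is $\kappa x_1^2=3-2/\rho^2$. The two branches meet at the solution of maximum mass.

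### 3.3. Black hole formation

Section 2 did not assume a vacuum bulk. We may therefore take the metric (3.7) with an arbitrary function $\rho(u)$, and set

$$m=\rho(1-\rho^2)/A .$$

The last two conditions in (2.4) then hold. For a shift $W\partial_x$, the relation between $\partial_ug$ and $\Theta$ in (3.1) reads

$$2\Theta=-W',\qquad (W/G)'=-\partial_uG/G^2 ,$$

where a prime denotes $\partial_x$. Write $G=(1-x)B$ with $B=\rho^2(1+x)+2(1-\rho^2)x^2$. Since $\partial_uG=2\rho\dot\rho\,(1-x)^2(1+2x)$, the solution with $V=A$ is

$$W=-G\left(\frac A\rho+2\rho\dot\rho\,I\right),\qquad I=\int_0^x\frac{1+2x'}{B(x')^2}\,dx' . \tag{3.11}$$

The integral is elementary, so (3.1) is now completely explicit. From (2.2),

$$4\pi G_4\,r^2\,T_{uu}=\frac{\dot\rho}{A}\left[3\rho^2-1-3\rho^2(1-\rho^2)(GI)'\right]. \tag{3.12}$$

This null dust moves along $\partial_r$, so none of it crosses the brane.

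For $2/3\le\rho^2\le1$ we have $G'\le0$, and hence

$$(GI)'=G'I+\frac{(1-x)(1+2x)}{B}\le\frac1{\rho^2}.$$

The bracket in (3.12) is therefore at least $2(3\rho^2-2)$. So the energy density is nonnegative everywhere when $\dot\rho\ge0$, throughout the range of the EHM black holes.

Now reverse time by setting $v=-u$. Let $\rho=1$ for $v\le0$, and let it decrease smoothly to any constant value with $\rho^2>2/3$, reached at $v=v_1$. For $v\le0$ we have $m=0$, and the spacetime is $AdS_4$ with an empty brane. For $v\ge v_1$ it is exactly the static black hole, in ingoing coordinates that cover its future horizon smoothly. In terms of $R=\rho r$ and $d\tilde v=dv/\rho$, the metric on the brane is

$$h=-\left[\frac{R^2}{\ell_3^2}+\rho^2(3\rho^2-2)-\frac{2\rho^4(1-\rho^2)}{AR}\right]d\tilde v^2+2\,d\tilde v\,dR+R^2d\varphi^2 . \tag{3.13}$$

Taking $A=1/\ell$, we see that every black hole of [2] can be formed from the Randall-Sundrum vacuum by the collapse of matter with nonnegative energy.

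### 3.4. Relaxation

We return to the vacuum flow (3.2). Let $2\pi\rho$ now denote the boundary length of an arbitrary metric on $D$ of area $2\pi$, and define

$$E=\int_DK^2\,dS+4\pi a\rho,\qquad U(\rho)=1+3(1-\rho^2)^2+2a\rho . \tag{3.14}$$

The metrics (3.7) have $E=2\pi U(\rho)$. The function $U$ has a local maximum at $\rho_-$ and a local minimum at $\rho_+$. In this subsection and the next we prove the following.

*Let $0<a<4/\sqrt3$, and let the initial metric be smooth, with geodesic boundary and area $2\pi$. If*

$$\rho>\rho_-,\qquad E<2\pi U(\rho_-), \tag{3.15}$$

*then the solution of (3.2) exists for all $t>0$. It converges exponentially, with all derivatives, to the static solution $\rho_+$.*

The first step is to show that $E$ decreases. Under (3.2) the area element $dS$ is fixed, and

$$\partial_tK=-\nabla^a\nabla^bN_{ab},\qquad 2\pi\frac{d\rho}{dt}=\oint N_{\nu\nu}\,ds .$$

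On the boundary, $N_{\nu s}=0$ because $k=0$ and $\partial_\nu K$ is constant. Also, (2.7) reads $\partial_\nu\Delta K=2aK$, which says that $\partial_\nu w=0$. Integrating by parts twice and using (3.5),

$$\frac{d}{dt}\int K^2dS=-2\int|N|^2dS-2a\oint N_{\nu\nu}\,ds .$$

The boundary term cancels against the change in length, leaving

$$\frac{dE}{dt}=-2\int|N|^2dS . \tag{3.16}$$

This is the analog, in the presence of the brane, of the monotonicity of the Calabi energy.

Next we need a lower bound on $E$. We use Topping's isoperimetric inequality [21]. For a disc of area $\alpha$ and perimeter $l$ in a surface with a $C^2$ metric, it states that

$$4\pi\alpha\le l^2+2\int_0^\alpha(\alpha-\zeta)\,K^\downarrow(\zeta)\,d\zeta , \tag{3.17}$$

where $K^\downarrow$ is the decreasing rearrangement of $K$ with respect to area. Apply this to $D$ itself, for which $\int K\,dS=2\pi$. It gives

$$\int_0^{2\pi}(\pi-\zeta)(K^\downarrow-1)\,d\zeta\ge2\pi^2(1-\rho^2).$$

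For $\rho\le1$, the Cauchy-Schwarz inequality yields $\int(K-1)^2dS\ge6\pi(1-\rho^2)^2$. Equivalently,

$$E\ge2\pi U(\rho). \tag{3.18}$$

By (3.16) and (3.18), a solution that starts in the well (3.15) can never reach $\rho=\rho_-$. So (3.15) is preserved, and

$$\int K^2dS<2\pi\left[1+3(1-\rho_-^2)^2\right]\equiv8\pi-\delta , \tag{3.19}$$

where $\delta>0$ depends only on $a$.

We now show that (3.19) prevents the wavefront from degenerating. (Compactness under bounds of this type was studied by Chen [22], and the isoperimetric ratio below is that of Hamilton [23].) Double the disc across its geodesic boundary, obtaining a $C^2$ metric on the sphere with area $4\pi$. A circle of $g$-length $l$ divides it into two discs $\Omega_i$, with areas $\alpha_i$ and total curvatures $Q_i$, where $Q_1+Q_2=4\pi$. Since $\int_0^\alpha(2\alpha-3\zeta)^2d\zeta=\alpha^3$, the Cauchy-Schwarz inequality and (3.17) give

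$$\left(\alpha_i\int_{\Omega_i}K^2dS\right)^{1/2}\ge\frac1{\alpha_i}\int_0^{\alpha_i}(2\alpha_i-3\zeta)K^\downarrow d\zeta\ge6\pi-Q_i-\frac{3l^2}{2\alpha_i}.$$

Adding the two inequalities and using Cauchy-Schwarz once more,

$$l^2\left(\frac1{\alpha_1}+\frac1{\alpha_2}\right)\ge c_0\equiv\frac23\left[8\pi-\sqrt{8\pi(8\pi-\delta)}\right]>0 . \tag{3.20}$$

To turn this into a bound on $\sigma$, we fix the Möbius freedom. Call $\sigma$ *balanced* if $\int\mathbf x\,dS=0$ on the doubled sphere, where $\mathbf x$ is the position vector in $\mathbb R^3$. A balancing Möbius map exists and is unique up to rotations [24]. By the reflection symmetry, it can be chosen to preserve the hemisphere.

Let $\alpha(\vartheta)$ be the $g$-area of a round cap of angular radius $\vartheta\le\pi/3$ about any point. Balancing implies $\alpha\le8\pi/3$, so (3.20) gives $l^2\ge c_0\alpha/3$. In terms of $\tau=\log\tan(\vartheta/2)$, Cauchy-Schwarz on the circle gives $2\pi\,d\alpha/d\tau\ge l^2$. Hence

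$$\alpha\le C\vartheta^\gamma,\qquad \int_{\rm cap}|K|\,dS\le C\vartheta^{\gamma/2},\qquad \gamma=\frac{c_0}{6\pi}.$$

The difference between $\sigma$ and its mean is the integral of $K\,dS-dS_0$ against the Green function of $-\Delta_0$. This Green function has only a logarithmic singularity, so summing over dyadic annuli bounds the difference uniformly. The area condition then bounds the mean. It follows that $\Delta_0\sigma=1-Ke^{2\sigma}$ is bounded in $L^2$, and so the balanced $\sigma$ is bounded in $H^2$ by a constant depending only on $a$.

We can therefore restart the solution of section 3.1 at any time, in the balanced gauge, with a fixed lifetime $T$. Solutions in different Möbius gauges agree up to time-dependent Möbius maps, by uniqueness. So the solution exists for all time, and all derivatives of the balanced $\sigma$ are uniformly bounded for $t\ge T$.

By (3.16), $\|N\|_{L^2}^2$ is integrable in time. Its time derivative is bounded, so it tends to zero. Every sequence of late times thus has a subsequence converging smoothly to a fixed point with $E<2\pi U(\rho_-)$. By section 3.2, this can only be the solution $\rho_+$. Its balanced conformal factor $\sigma_+$ is unique and rotationally symmetric, so $\sigma\to\sigma_+$.

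The condition (3.15) is not a smallness assumption. Since $U\ge4$ on $[0,\rho_-]$, it holds for all data with $E<8\pi$, whereas the least possible value of $\int K^2dS$ is $2\pi$. Moreover $U(\rho_+)=4-3\rho_+^2(3\rho_+^2-2)$, so data with $E<8\pi$ exist exactly when $\rho_+^2>2/3$. On the Randall-Sundrum brane, all such data therefore relax to an EHM black hole. Its mass follows from the initial value of $a$ through (3.8) and (3.10).

The result also shows that the static solution $\rho_-$ is unstable under the flow. The metrics (3.7) with $\rho$ slightly larger than $\rho_-$ are arbitrarily close to it and satisfy (3.15), so they evolve to $\rho_+$.

### 3.5. Late times and the horizon

It remains to establish the exponential rate. We claim that any balanced $\sigma$ near $\sigma_+$ in $H^4$, with area $2\pi$ and satisfying the boundary conditions in (3.3), obeys

$$\|\sigma-\sigma_+\|_{H^4}\le C\|N\|_{L^2}. \tag{3.21}$$

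First consider a variation $\eta=\delta\sigma$ of $\sigma_+$ that has $\delta N=0$ and preserves, to first order, the boundary conditions, the area and the balancing. Such a variation is smooth by elliptic regularity. We show that it vanishes.

On the boundary, $N_{ss}=0$ is the equation $2K_{ss}+K^2=w$, and $\delta w$ is constant by (3.5). Hence

$$\delta K_{ss}+(3\rho_+^2-2)\,\delta K=\text{const}.$$

A Fourier mode $e^{ij\varphi}$ with $j\neq0$ would require $j^2=\rho_+^2(3\rho_+^2-2)$, and the right side is less than one. So $\delta K$ is constant on $\partial D$.

In the background, $\nabla K=qz\partial_z+\text{c.c.}$ with $q$ a nonzero real constant. The variation of this vector field is holomorphic. After subtracting an infinitesimal Möbius transformation from $\eta$, it vanishes at $z=0$ and has the form $\delta q(z)\,z\partial_z+\text{c.c.}$ Its tangential component vanishes on $|z|=1$, so $\delta q$ is real there and is thus a real constant. The angular and radial components of $\nabla K$ then show, in turn, that $\delta K$ and $\eta$ are rotationally symmetric.

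For rotationally symmetric metrics, $N=0$ is the linear equation $G''''=0$. The variation is therefore tangent to the family (3.7). It vanishes because (3.8) has $da/d\rho\ne0$ at $\rho_+$.

Thus the original $\eta$ is a Möbius variation, generated by a rotation about the axis and a field $\nabla_0(\mathbf b\cdot\mathbf x)$. The rotation acts trivially on $\sigma_+$. The second field changes $\int\mathbf b\cdot\mathbf x\,dS$ by $\pm\int\left[|\mathbf b|^2-(\mathbf b\cdot\mathbf x)^2\right]dS$, so balancing forces $\mathbf b=0$. Hence $\eta=0$.

We also need the coercive estimate

$$\|\eta\|_{H^4}\le C\left(\|\delta N\|_{L^2}+\|\eta\|_{H^3}\right)\qquad\text{for }\partial_0\eta=0 . \tag{3.22}$$

The leading part of $\delta N$ is $-e^{-2\sigma_+}$ times the traceless Hessian of $\phi=\Delta_0\eta$. The divergence of that traceless Hessian is $\frac12\nabla\Delta_0\phi+\nabla\phi$. Nečas's inequality [25], $\|f\|_{L^2}\le C(\|\nabla f\|_{H^{-1}}+\|f\|_{H^{-1}})$, applied to $f=\Delta_0\phi$, then controls the trace of the Hessian as well. This bounds $\phi$ in $H^2$, and the Neumann estimate gives (3.22).

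If (3.21) failed, there would be a sequence $\sigma_j\to\sigma_+$ whose normalized differences $\eta_j$ satisfy $\|\eta_j\|_{H^4}=1$ and $\delta N(\eta_j)\to0$ in $L^2$. Any weak limit solves the linearized problem and so vanishes. Then $\eta_j\to0$ in $H^3$, contradicting (3.22). The argument still works if $a$ varies along the sequence, so $C$ is uniform on compact subsets of $0<a<4/\sqrt3$.

For variations that preserve $k=0$,

$$\delta E=-2\int w\,\eta\,dS+2\oint(\partial_\nu K+a)\,\eta\,ds .$$

So $\sigma_+$ is a critical point of $E$ at fixed area, and $E-E_+\le C\|\sigma-\sigma_+\|_{H^2}^2$ near it. Combining this with (3.16) and (3.21), there is a $\lambda>0$, locally uniform in $a$, such that at late times

$$\frac{dE}{dt}\le-2\lambda(E-E_+).$$

Thus $\int_t^\infty\|N\|^2_{L^2}\,dt'\le Ce^{-2\lambda t}$. All space and time derivatives of $N$ are bounded, so by interpolation each of them decays as $e^{-\lambda't}$ for any $\lambda'<\lambda$. Integrating (3.2) shows that $g$ converges at this rate in fixed coordinates on $D$. This completes the proof.

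The future horizon lies at $u=\infty$, and the decay rate controls how smoothly it can be attached, as in [16,18]. On the Randall-Sundrum brane, the limiting metric (3.9) has its horizon at $y_h=-(3\rho_+^2-2)/2(1-\rho_+^2)$. Its surface gravity with respect to $t$ is

$$\kappa_h=\tfrac32\,(3\rho_+^2-2)^2 .$$

Introduce the Kruskal coordinates of the limit, with $\mathcal U=-e^{-\kappa_ht}$ and $y-y_h\propto-\mathcal U\mathcal V$. Since $dt=-d\mathcal U/\kappa_h\mathcal U$, the $j$th derivatives of the difference between our metric and its limit are $O(|\mathcal U|^{\lambda'/\kappa_h-2-j})$. Attaching the static interior at $\mathcal U=0$ therefore gives a $C^j$ metric whenever $\lambda>(j+2)\kappa_h$.

As $\mu\to\infty$, $\kappa_h$ tends to zero. Meanwhile $a$ tends to $2\sqrt{2/3}<4/\sqrt3$, so $\lambda$ stays bounded below. For any given $j$, sufficiently large black holes thus have a $C^j$ future horizon. This is opposite to the situation without a brane, where large AdS Robinson-Trautman black holes do not appear to admit a Kruskal extension [19].

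## 4. Discussion

We have found an infinite-dimensional family of exact vacuum solutions for black holes on a two-brane. The static solutions of [2], and their nonrotating counterparts on AdS and de Sitter branes, are its fixed points. The EHM black holes are nonlinear attractors within this family, and they can be formed by the collapse of null dust. In the holographic reading of [7,8], the vacuum solutions are time-dependent solutions of the semiclassical equations on the brane, without circular symmetry and with the backreaction of the conformal fields included to all orders.

The limits of these results should be kept in mind. The vacuum solutions are algebraically special. Like other Robinson-Trautman spacetimes, they have a past singularity at $r=0$ and are constructed only to the future of an initial null cone. We have therefore not proved stability against general gravitational perturbations.

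In addition, the conformal metric at $r=\infty$ evolves with the flow. In the static Randall-Sundrum solution this surface is at $y=x$, beyond the AdS horizon $y=0$. For an AdS brane, however, it is visible from the brane. The instability of the $\rho_-$ branch of the quantum BTZ black hole thus refers to this boundary behavior, and need not occur if the boundary metric is held fixed.

We have not determined the fate of data outside the well (3.15). For $a>4/\sqrt3$ there is no static endpoint, and the argument of section 3.4 shows that $\int K^2dS$ cannot stay below any constant less than $8\pi$. A natural guess is that the boundary circle shrinks and the black hole separates from the brane. We have also not computed the optimal value of $\lambda$, which is needed to find the smoothness of the horizon for black holes of every size.

Finally, the construction does not carry over directly to a three-brane. Vacuum Robinson-Trautman metrics in more than four dimensions contain no analog of the C-metric or of the radiative solutions used here [26]. An exact black hole on a three-brane will require a larger class of bulk metrics.
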